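\documentclass[aps,pra,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\begin{document}

\title{Bose mixtures with $p$-wave interactions beyond Gaussian order:\\ two-loop equation of state, sound velocities and Beliaev damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equation of state of a three-dimensional Bose mixture with an interspecies $p$-wave contact interaction is known at Lee-Huang-Yang (LHY) order for two equivalent components. We extend the LHY energy and the quantum depletion to arbitrary masses, densities and miscible couplings. For the symmetric mixture we then obtain the next term of the energy, the two-loop logarithm, in closed form and to all orders in the $p$-wave parameter. We also determine the position, weight and width of both long-wavelength peaks of the dynamic structure factor at one-loop order. Spin-density separation does not survive at this order: the $p$-wave coupling shifts and broadens the density peak too. The widths settle the open problem of Beliaev damping in this model. Below a critical $p$-wave strength a spin phonon cannot split into two quasiparticles, while above it the spin phonon radiates density phonons at a rate that we give explicitly.
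\end{abstract}
\maketitle

\section{Introduction}

Two distinguishable bosons can collide in the $p$-wave channel, which is closed to identical ones. A Bose mixture therefore has a momentum-dependent interaction with no counterpart in a single condensate~\cite{RC}. This interaction costs no energy in a uniform mean-field state. It shows up in quantum fluctuations and in the density and spin waves, which Bragg spectroscopy can resolve separately~\cite{Chung}.

For $s$-wave gases these effects have a long history. The Lee-Huang-Yang (LHY) energy~\cite{LHY} has been extended to mixtures~\cite{Petrov}. The next term for one component is the logarithm of Wu, Hugenholtz and Pines, and Sawada~\cite{Wu}, which field theory identifies with a two-loop ultraviolet divergence~\cite{BN}. A recent two-loop study of $s$-wave mixtures is Ref.~\cite{Chen}. The spin sound velocity is known to involve the Andreev-Bashkin drag~\cite{AB,Fil,Nespolo}. Phonons decay by the Beliaev process~\cite{Beliaev}, and Recati and Piazza studied the additional decay of a density phonon into two spin phonons~\cite{RP}.

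Much less is known once the $p$-wave coupling is present. Ye and Liang~\cite{YL} found the LHY energy and the depletion of a mixture with equal masses, densities and intraspecies couplings. Their calculation has since been carried over to an optical lattice, again for a symmetric mixture at Gaussian order~\cite{YZZL}. Reference~\cite{YL} also modeled the dynamic structure factor (DSF) by treating the two branches as independent one-component gases, and left the actual Beliaev damping as an open question.

In this work we remove the symmetry assumption from the LHY results, and we take the symmetric mixture beyond Gaussian order. The main result is the two-loop equation of state (EOS), Eq.~(\ref{e2}). The coupling between the branches that produces it also fixes the DSF, Eqs.~(\ref{vrho})--(\ref{Asig}). Table~\ref{tab} compares these results with earlier ones. All of them are coefficients of the loop expansion at zero temperature, and none is expanded in the $p$-wave strength.

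Section~\ref{model} sets up the model, its excitations and their cubic vertex. Section~\ref{eos} presents the EOS, Sec.~\ref{dsf} presents the DSF, and Sec.~\ref{con} discusses the range of validity. The derivations are in four appendixes.

\begin{table}[h]
\caption{\label{tab}Results for the uniform mixture with a $p$-wave contact interaction.}
\begin{ruledtabular}
\begin{tabular}{lll}
Quantity & Ref.~\cite{YL} & This work\\ \hline
LHY energy and depletion & symmetric mixture & any miscible mixture, Eq.~(\ref{e1})\\
Energy beyond LHY & not treated & two-loop logarithm, Eq.~(\ref{e2})\\
Peak positions and weights & independent branches & full one-loop result, Eqs.~(\ref{vrho})--(\ref{I})\\
Peak widths & one-component formula assumed & derived, Eqs.~(\ref{Gam})--(\ref{Asig})
\end{tabular}
\end{ruledtabular}
\end{table}

\section{The model of a Bose mixture with $s$- and $p$-wave interactions}\label{model}

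\subsection{Partition function and loop expansion}

We set $\hbar=1$ and write $\int_{\bm k}=\int d^3k/(2\pi)^3$. The partition function is $\int\mathcal D[\psi^*,\psi]\exp(-\int d\tau\,d^3r\,\mathcal L)$, with
\begin{equation}
\mathcal L=\sum_i\psi_i^*\Big(\partial_\tau-\frac{\nabla^2}{2m_i}-\mu_i\Big)\psi_i+\frac12\sum_{ij}g_{ij}|\psi_i|^2|\psi_j|^2
+g_p\Big|\frac{2m_r}{m_2}\psi_1\nabla\psi_2-\frac{2m_r}{m_1}\psi_2\nabla\psi_1\Big|^2. \label{L}
\end{equation}
Here $m_r$ is the reduced mass, and the mass ratios make the last term Galilean invariant. The sign of $g_p$ is that of Ref.~\cite{YZZL}, and it reproduces the Bogoliubov matrix of Ref.~\cite{YL}.

We use dimensional regularization~\cite{BN}. It discards power divergences, and at one loop it agrees with the subtractions of Ref.~\cite{YL}. The couplings are thus renormalized ones. Effective ranges and independent many-body couplings are not included.

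The \emph{symmetric mixture} has $m_1=m_2=1$, $g_{11}=g_{22}=g>0$ and $n_1=n_2=n/2$. We describe it by the parameters $y=g_{12}/g$ and $z=g_pn$ of Ref.~\cite{YL}, and define
\begin{equation}
\mu_{\rho,\sigma}=\frac{gn}{2}(1\pm y),\qquad \lambda=1+2z,\qquad \beta=1+4z,\qquad
\zeta^2=\frac{\lambda\mu_\sigma}{\mu_\rho},\qquad \gamma=\frac{\mu_\rho^{3/2}}{\pi^2n}.
\end{equation}
We assume $|y|<1$ and $\lambda>0$. At fixed $y$ and $z$, each loop brings a factor $\gamma\propto\sqrt{na_s^3}$, where $a_s=g/4\pi$.

\subsection{Bogoliubov excitations and their coupling}

Insert $\psi_i=\sqrt{n_i}+(X_i+iP_i)/\sqrt2$ into Eq.~(\ref{L}). The quadratic Hamiltonian at momentum $\bm k$ is $\frac12X^\dagger(\mathbf T+2\mathbf G)X+\frac12P^\dagger\mathbf TP$, where
\begin{equation}
\mathbf T=\frac{k^2}{2}\mathbf K,\qquad K_{ij}=\frac{\delta_{ij}}{m_i}+2g_p\xi_i\xi_j,\qquad
\xi=2m_r\Big(\frac{\sqrt{n_2}}{m_1},-\frac{\sqrt{n_1}}{m_2}\Big),\qquad G_{ij}=g_{ij}\sqrt{n_in_j}. \label{KG}
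\end{equation}
The squared excitation energies are the eigenvalues of $\mathbf T(\mathbf T+2\mathbf G)$. We work in the stable region $\mathbf K>0$, $\mathbf G\ge0$.

In the symmetric mixture both matrices are diagonal in the basis $\psi_{\rho,\sigma}=(\psi_1\pm\psi_2)/\sqrt2$, and
\begin{equation}
E_\alpha=\sqrt{\epsilon_\alpha(\epsilon_\alpha+2\mu_\alpha)},\qquad \epsilon_\rho=k^2/2,\qquad\epsilon_\sigma=\lambda k^2/2 .
\end{equation}
The Bogoliubov sound velocities are $c_\rho=\sqrt{\mu_\rho}$ and $c_\sigma=\zeta c_\rho$. The spin mass is $1/(1+2z)$. This agrees with Sec.~III of Ref.~\cite{YL} and corrects the value $1/(1+z)$ used in its Sec.~IV.

The $p$-wave term keeps its form in the new basis, and the cubic Hamiltonian density is given by
\begin{align}
\sqrt{2n}\,\mathcal H_3={}&\mu_\rho X_\rho(X_\rho^2+P_\rho^2+X_\sigma^2+P_\sigma^2)+2\mu_\sigma X_\sigma(X_\rho X_\sigma+P_\rho P_\sigma)
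+zX_\rho\big[(\nabla X_\sigma)^2+(\nabla P_\sigma)^2\big]\nonumber\\
&-z\nabla X_\rho\cdot(X_\sigma\nabla X_\sigma+P_\sigma\nabla P_\sigma)+z\nabla P_\rho\cdot(P_\sigma\nabla X_\sigma-X_\sigma\nabla P_\sigma).
\end{align}
Its $\rho\rho\rho$ part is that of a one-component gas with density $n$ and chemical potential $\mu_\rho$. The rest couples one density leg, labeled 1, to two spin legs, labeled 2 and 3.

Take all momenta as incoming. Let $\omega_i=E_i$ for an absorbed quasiparticle and $\omega_i=-E_i$ for an emitted one, and put $r_i=\omega_i/\epsilon_i$. A leg contributes $|2r_i|^{-1/2}$ through $X$ and $-ir_i|2r_i|^{-1/2}$ through $P$. The $\rho\sigma\sigma$ matrix element in unit volume is then $\mathcal V/(4\sqrt{n|r_1r_2r_3|})$, with
\begin{equation}
\mathcal V=\big[2\mu_\rho+z(k_2^2+k_3^2-2k_1^2)\big](1-r_2r_3)+4\mu_\sigma-2\mu_\sigma r_1(r_2+r_3)+zr_1(r_2-r_3)(k_2^2-k_3^2). \label{V}
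\end{equation}

\section{Equation of state}\label{eos}

We expand the energy density in loops as $e=\frac12\sum g_{ij}n_in_j+e_1+e_2+\cdots$. For an arbitrary mixture, define
\begin{equation}
\mathbf R(s)=\mathbf K(\mathbf K^2+s^2)^{-1},\qquad\mathbf W=\mathbf R^{1/2}\mathbf G\mathbf R^{1/2},\qquad\mathbf B=\mathbf R^{1/2}\mathbf W^{3/2}\mathbf R^{1/2}.
\end{equation}
Appendix~\ref{appA} shows that the LHY energy and the depleted density of species $i$ are the convergent integrals
\begin{equation}
e_1=\frac{4}{5\pi^2}\int_0^\infty ds\,{\rm Tr}\,\mathbf W^{5/2},\qquad
n_i^{\rm ex}=\frac1{\pi^2}\int_0^\infty ds\,\big(\mathbf B-s^2\mathbf K^{-1}\mathbf B\mathbf K^{-1}\big)_{ii}. \label{e1}
\end{equation}
In the eigenbasis of $\mathbf K$, the Gaussian problem is that of a heteronuclear $s$-wave mixture~\cite{Petrov} whose inverse masses are the eigenvalues of $\mathbf K$. In general the $p$-wave coupling therefore acts on both branches already at this order. For the symmetric mixture Eq.~(\ref{e1}) gives
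\begin{equation}
e_1=\frac{8}{15\pi^2}\Big(\mu_\rho^{5/2}+\frac{\mu_\sigma^{5/2}}{\lambda^{3/2}}\Big),\qquad
n_1^{\rm ex}+n_2^{\rm ex}=\frac1{3\pi^2}\Big(\mu_\rho^{3/2}+\frac{\mu_\sigma^{3/2}}{\lambda^{3/2}}\Big), \label{e1s}
\end{equation}
which reproduces both scaling functions of Ref.~\cite{YL}.

The next term for the symmetric mixture is derived in Appendix~\ref{appB}. It reads
\begin{equation}
e_2=\frac{1}{32\pi^3n}\left[\frac23(4\pi-3\sqrt3)\mu_\rho^4+\frac{\mu_\sigma^2}{\lambda^4}\big(C_2\mu_\rho^2+C_1\mu_\rho\mu_\sigma+C_0\mu_\sigma^2\big)\right]\ln\frac{\mu_\rho}{E_*}+O\Big(\frac{\mu_\rho^4}{n}\Big). \label{e2}
\end{equation}
Here $E_*$ is a short-distance energy scale, and changing it affects only the remainder. For $E_*\sim a_s^{-2}$ the logarithm is $\ln(na_s^3)$. With
\begin{equation}
N=\lambda+1,\qquad M=\lambda+2,\qquad Y=\sqrt{\lambda(\lambda+2)},\qquad\Theta=\arcsin(1/N),
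\end{equation}
the three scaling functions are
\begin{align}
C_2={}&4\lambda^2\beta^2\Theta+(6\lambda^3+3\lambda^2-1)\Big(\frac\pi2-\Theta\Big)
-Y\Big[19N^2-95N+193+\frac{16}N-\frac{225}M-\frac{81}{M^2}\Big],\nonumber\\
C_1={}&8\lambda\beta\Theta+4N\Big(\frac\pi2-\Theta\Big)
+4Y\Big[N-6+\frac{89}N-\frac{84}{N^2}+\frac{32}{N^3}-\frac{99}M+\frac{81}{M^2}\Big],\label{C}\\
C_0={}&\big[4-8\lambda(\lambda-1)-6\lambda N(\lambda-1)^2\big]\Theta\nonumber\\
&+2Y\Big[3N^2-15N+34+\frac{770}N-\frac{762}{N^2}+\frac{504}{N^3}-\frac{160}{N^4}-\frac{846}M+\frac{162}{M^2}\Big].\nonumber
\end{align}
Unlike Eq.~(\ref{e1s}), this energy is not a sum of a density part and a spin part.

Several limits test the result. At $z=0$,
\begin{equation}
C_2=\tfrac{10\pi}3-3\sqrt3,\qquad C_1=4\pi-2\sqrt3,\qquad C_0=\tfrac{2\pi}3-\sqrt3,
\end{equation}
and the square bracket in Eq.~(\ref{e2}) becomes
\begin{equation}
\Big(\frac{gn}2\Big)^4\Big[\frac{8\pi}3(4+5y^2+6y^3+y^4)-4\sqrt3\,(2+3y^2+2y^3+y^4)\Big].
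\end{equation}
(i) For $y\to1$ this gives the Wu term $2\pi a_sn^2\cdot8(4\pi/3-\sqrt3)na_s^3\ln(na_s^3)$~\cite{Wu}. (ii) For $y=0$ it gives the Wu terms of two gases of density $n/2$. (iii) There is no term linear in $y$. This is required, because an irreducible three-body collision of mixed species cannot contain just one interspecies scattering.

For large $\lambda$ the leading powers in $C_0$ cancel, leaving $C_2\simeq3(\pi-1)\lambda^3$, $C_1\simeq4\lambda^2$ and $C_0\simeq8\lambda$. The spin contribution to the logarithm thus falls off as $\lambda^{-1}$, more slowly than the $\lambda^{-3/2}$ of the LHY term.

\section{Probing spin-density coupling using Bragg spectroscopy}\label{dsf}

We now consider the DSFs $S_\rho$ and $S_\sigma$ of $n=n_1+n_2$ and $n_-=n_1-n_2$ in the symmetric mixture. Write the phases of the two components as $\theta\pm\phi$, so that $(n,\theta)$ and $(n_-,\phi)$ are conjugate pairs. Galilean invariance and the exchange symmetry fix the quadratic long-wavelength energy to be~\cite{AB,Nespolo}
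\begin{equation}
\frac{\delta n^2}{2\chi_\rho}+\frac n2(\nabla\theta)^2+\frac{n_-^2}{2\chi_\sigma}+\frac{D_\sigma}2(\nabla\phi)^2 .
\end{equation}
The sound velocities obey $v_\rho^2=n/\chi_\rho$ and $v_\sigma^2=D_\sigma/\chi_\sigma$. Near its peak, each DSF per unit volume is
\begin{equation}
S_\alpha(k,\omega)\simeq\frac{\chi_\alpha v_\alpha k}{2\pi}\,\frac{\Gamma_\alpha}{(\omega-\omega_\alpha)^2+\Gamma_\alpha^2},\qquad\omega_\alpha=v_\alpha k+O(k^3).
\end{equation}

The density channel follows from $\chi_\rho^{-1}=\partial_n^2e$. Since $\lambda=1+2g_pn$, we have $\partial_n^2(n^{5/2}\lambda^{-3/2})=\frac{15}4n^{1/2}\lambda^{-7/2}$. To first order in $\gamma$, Eq.~(\ref{e1s}) gives
\begin{equation}
v_\rho^2=c_\rho^2\Big[1+2\gamma\Big(1+\frac{\zeta^5}{\lambda^6}\Big)\Big]. \label{vrho}
\end{equation}

The spin channel cannot be obtained from the EOS of the balanced mixture at rest. The susceptibility needs the energy of a polarized state, and the stiffness needs that of a counterflowing state. Appendix~\ref{appC} evaluates both, with the result
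\begin{equation}
\chi_\sigma^{-1}=\frac{\mu_\sigma}n(1+\gamma F_\chi),\qquad D_\sigma=n\lambda(1+\gamma F_D),\qquad v_\sigma^2=c_\sigma^2\big[1+\gamma(F_\chi+F_D)\big],
\end{equation}
where
\begin{align}
F_\chi&=\frac83\Big(1-\frac{\zeta^3}{\lambda^3}\Big)+4\zeta^2I_{3/2},\qquad
F_D=\frac4{3\lambda}\Big[4z\Big(1-\frac{\zeta^3}{\lambda^3}\Big)-\mathcal T\Big],\label{F}\\
\mathcal T&=(\lambda+\lambda\beta^2+2\beta)I_{5/2}-\Big(\lambda+\frac{\beta^2\zeta^2}\lambda+2\beta\Big)I_{3/2}-\frac{4\beta\zeta^3}{3\lambda^4}.\label{T}
\end{align}
The functions $I_j$ are elementary. With $\Lambda^2=(\lambda^2-1)(\lambda^2-\zeta^2)$,
\begin{align}
I_{1/2}&=\frac1\Lambda\,{\rm artanh}\frac{\Lambda}{\lambda^2+\zeta},\qquad
I_{3/2}=\frac{1-\zeta/\lambda^2-(1-\zeta^2)I_{1/2}}{\lambda^2-1},\nonumber\\
I_{5/2}&=\frac{\frac23(1-\zeta^3/\lambda^4)-(1-\zeta^2)I_{3/2}}{\lambda^2-1}. \label{I}
\end{align}
They are real for either sign of $\Lambda^2$, and the singularity at $\lambda=1$ is removable.

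At $z=0$ one finds $F_D=-\frac8{45}(1-\zeta)^2(1+3\zeta+\zeta^2)/(1+\zeta)$, which is the known $s$-wave drag~\cite{Fil}. At $y=z=0$ both squared velocities equal $c_\rho^2(1+4\gamma)$, as they must for two independent gases. Elsewhere the independent-branch treatment of Ref.~\cite{YL} misses terms of the order it retains. For example, $v_\rho$ does depend on $z$, and the relative correction to $\chi_\sigma^{-1}$ tends to $8\gamma/3$ rather than zero as $y\to1$.

The half-widths follow from the golden rule with the vertex~(\ref{V}). Exchange symmetry forbids $\sigma\to\sigma\sigma$, which is the process implied by a one-component formula for the spin branch. The allowed processes are $\rho\to\rho\rho$, $\rho\to\sigma\sigma$ and $\sigma\to\sigma\rho$. The first contributes Beliaev's half-width $\Gamma_B=3k^5/(640\pi n)$~\cite{Beliaev}. For $k\to0$ at fixed $\zeta\ne1$, Appendix~\ref{appD} gives
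\begin{equation}
(\Gamma_\rho,\Gamma_\sigma)=\Gamma_B\times\begin{cases}(1+A_\rho,\;0),&\zeta<1,\\ (1,\;A_\sigma),&\zeta>1.\end{cases} \label{Gam}
\end{equation}
With $\eta=\beta/\lambda$, $H=\eta\zeta^2$ and $x_0=2/(1+\zeta)$, the coefficients are
\begin{align}
A_\rho={}&\frac{5(4-3\eta+5H)^2+4(2+H)^2}{216\,\zeta^3},\label{Arho}\\
A_\sigma={}&\frac{20x_0^3}3\Big[(H+2)^2\Big(\frac13-\frac{x_0}2+\frac{x_0^2}5\Big)-4(H+1)(H+2)(1-x_0)\Big(\frac15-\frac{x_0}6\Big)\nonumber\\
&\qquad\quad+\frac47(H+1)^2(1-x_0)^2\Big].\label{Asig}
\end{align}
For two independent gases, $y=z=0$, both channels are open and collinear. Then $A_\rho=1$ and $A_\sigma=2$, so both widths equal $2\Gamma_B$. This is Beliaev's value at density $n/2$, as required.

The two regimes in Eq.~(\ref{Gam}) meet at
\begin{equation}
z_c=\frac{y}{1-y}.
\end{equation}
For $z<z_c$ the one-loop width of the spin peak vanishes on the whole interval $k\le k_c$, where
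\begin{equation}
k_c^2=\frac{\mu_\rho}{2\lambda^2}\Big(1-4\zeta^2+\sqrt{1+8\zeta^2}\Big). \label{kc}
\end{equation}
Only higher-order processes, such as $\sigma\to\sigma\sigma\sigma$, broaden it there. When $z$ passes $z_c$, the spin peak overtakes the density peak and acquires a $k^5$ width, while the density peak narrows. For instance, at $y=1/2$ and $z=0$ we find $\Gamma_\rho=(1+43\sqrt3/54)\Gamma_B$ and $\Gamma_\sigma=0$, whereas the ansatz of Ref.~\cite{YL} assigns $2\Gamma_B$ to both. For this $y$ the switch occurs at $z_c=1$.

\section{Conclusion}\label{con}

We have extended the LHY energy and depletion of the $p$-wave Bose mixture to arbitrary composition. For the symmetric mixture we have obtained the next term of the EOS and the one-loop parameters of both Bragg peaks. The $p$-wave coupling stays in the spin sector only for a symmetric mixture at Gaussian order. Its clearest signature beyond that order is the exchange of decay channels at $z_c$.

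These results require $\gamma\ll1$ at fixed $y$ and $z$, and they refer to the single-channel model~(\ref{L}). In an atomic gas, effective-range and many-body couplings add their own terms, and near a $p$-wave resonance a two-channel description is needed~\cite{RC}. The nonlogarithmic part of $e_2$ depends on such short-distance input and is not determined here. The two-loop term of an asymmetric mixture and thermal damping remain to be computed.

\appendix

\section{One-loop energy and depletion of a general mixture}\label{appA}

Integrating out $P$ at Euclidean frequency $\omega$ gives
\begin{equation}
\langle XX\rangle=(\mathbf T+2\mathbf G+\omega^2\mathbf T^{-1})^{-1},\qquad
\langle PP\rangle=\mathbf T^{-1}-\omega^2\mathbf T^{-1}\langle XX\rangle\mathbf T^{-1}.
\end{equation}
Substitute $\omega=sk^2/2$. Then $\langle XX\rangle=2\mathbf R^{1/2}(k^2+4\mathbf W)^{-1}\mathbf R^{1/2}$ and, up to scaleless terms,
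\begin{equation}
e_1=\frac1{4\pi}\int_0^\infty ds\int_{\bm k}k^2\,{\rm Tr}\ln\Big(1+\frac{4\mathbf W}{k^2}\Big).
\end{equation}
The regularization removes the terms of first and second order in $\mathbf W$. The remaining integrand is nonnegative and integrable, so the order of integration does not matter. The momentum integrals are
\begin{equation}
\int_{\bm k}\frac{k^{2j}}{k^2+\kappa^2}=-\frac{(-\kappa^2)^j\kappa}{4\pi},\qquad
\int_{\bm k}k^2\ln\Big(1+\frac{\kappa^2}{k^2}\Big)=\frac{\kappa^5}{10\pi}. \label{DR}
\end{equation}
Applying the second to each eigenvalue of $4\mathbf W$ gives $e_1$ in Eq.~(\ref{e1}).

The depletion is $\frac12\int_{\bm k}\int\frac{d\omega}{2\pi}(\langle XX\rangle+\langle PP\rangle)_{ii}$. The first formula in Eq.~(\ref{DR}) gives $\int_{\bm k}\frac{k^2}2\langle XX\rangle=2\mathbf B/\pi$, and $\omega\mathbf T^{-1}=s\mathbf K^{-1}$. This yields $n_i^{\rm ex}$.

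\section{The two-loop logarithm}\label{appB}

\emph{Reduction to one diagram.} At two loops the quartic vertices, the shift of the condensate and the Legendre transform to fixed density give products of one-loop integrals. By Eq.~(\ref{DR}) these have no pole in three dimensions, so they are $O(\mu_\rho^4/n)$ with no logarithm. What remains is the second-order energy of virtual creation of three quasiparticles. Its $\rho\sigma\sigma$ part is
\begin{equation}
e_{\rho\sigma\sigma}=-\frac1{32n}\int_{\bm k_2}\int_{\bm k_3}\frac{\mathcal V^2}{r_1r_2r_3\,S},\qquad S=E_1+E_2+E_3. \label{sun}
\end{equation}
We take all $r_i>0$, since $\mathcal V$ is even under a common change of sign. The $\rho\rho\rho$ part is one third of Eq.~(\ref{sun}) evaluated at $z=0$ and $\mu_\sigma=\mu_\rho$. Indeed the vertex is then the same, and the symmetry factor is $1/3!$ instead of $1/2$.

When one momentum is fixed and the others are large, the angular average of the integrand has an expansion in even powers of the large momentum. Hence there is no logarithmic subdivergence. The logarithm comes from the region where all momenta are large, and by dimensional analysis from the term of fourth order in $\mu_\rho$ and $\mu_\sigma$.

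In this appendix we abbreviate
\begin{gather}
a=\mu_\rho,\quad b=\mu_\sigma,\quad\bar\mu=a+2b,\quad f=1/\lambda,\quad\ell=1-f,\quad\nu=\beta-f,\quad\kappa=\lambda-f,\nonumber\\
x=\epsilon_1,\quad t=\epsilon_2+\epsilon_3,\quad q=1/(\epsilon_2\epsilon_3),\quad p=tq,\quad u=t^2q.
\end{gather}

\emph{Expansion of the integrand.} It is convenient to replace $\mathcal V$ by $\mathcal V'=\mathcal V+4zSr_1(1-r_2r_3)$. The integrand changes by
\begin{equation}
8z\mathcal V\Big(\frac1{r_2r_3}-1\Big)+16z^2Sr_1\Big(\frac1{r_2r_3}-2+r_2r_3\Big).
\end{equation}
Because $\epsilon_ir_i^2$ is linear in $k_i^2$, every term here is polynomial in at least one of the three momenta. It therefore factorizes into one-loop integrals and does not affect the logarithm.

With $r_i=e^{2\varphi_i}$ we have $\mathcal V'=b\sqrt{r_2r_3}\,(U+r_1W)$, where
\begin{align}
bU&=-2(2\beta a+\ell t)\sinh(\varphi_2+\varphi_3)+4b\,e^{-\varphi_2-\varphi_3},\nonumber\\
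bW&=2\nu(\epsilon_2-\epsilon_3)\sinh(\varphi_2-\varphi_3)-4\beta b\cosh(\varphi_2-\varphi_3).
\end{align}
For the spin legs, $\varphi_i=b/2\epsilon_i-b^2/2\epsilon_i^2+2b^3/3\epsilon_i^3+\cdots$. Let subscripts denote the order in $(a,b)$, and put $Z_j=U_j+W_j$. Then
\begin{align}
U_0&=4-\ell u,&W_0&=-\nu u-4f,&Z_0&=4\ell-2\kappa u,\nonumber\\
U_1&=p[b(\ell u-2\ell-2)-2\beta a],&W_1&=b\nu p(u-4),&Z_1&=2p[b(\kappa u-4\kappa-f)-\beta a],
\end{align}
and
\begin{equation}
Z_2=q\Big\{2\beta ab(u-2)+b^2\Big[-\tfrac{11}4\kappa u^2+(13\kappa+2f)u-8\kappa-2f\Big]\Big\}.
\end{equation}
With $\mathcal E=x+t$, the other expansions needed are
\begin{align}
\frac{(U+r_1W)^2}{r_1}&=(U+W)^2+\frac ax(W^2-U^2)+\frac{a^2}{2x^2}(3U^2-W^2)+\cdots,\nonumber\\
S&=\mathcal E+\bar\mu-\frac{a^2}{2x}-\frac{b^2p}2+\cdots.
\end{align}
The fourth-order term of the integrand is homogeneous of degree $-3$ in the $\epsilon_i$. On the plane $\mathcal E=1$ it equals $b^2\Phi$, with
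\begin{align}
\Phi={}&Z_0^2\Big(\bar\mu^2+\frac{a^2}{2x}+\frac{b^2p}2\Big)-\bar\mu\Big[2Z_0Z_1+\frac ax(W_0^2-U_0^2)\Big]+Z_1^2+2Z_0Z_2\nonumber\\
&+\frac{2a}x(W_0W_1-U_0U_1)+\frac{a^2}{2x^2}(3U_0^2-W_0^2). \label{Phi}
\end{align}
The measure is $d\epsilon_1d\epsilon_2d\epsilon_3/(8\pi^4\lambda^2)$, restricted to momenta that form a triangle. Integrating $d\mathcal E/\mathcal E$ from $\mu_\rho$ to $E_*$ gives, to logarithmic accuracy,
\begin{equation}
e_{\rho\sigma\sigma}=\frac{b^2\langle\Phi\rangle}{256\pi^4\lambda^2n}\ln\frac{\mu_\rho}{E_*},\qquad
\langle\Phi\rangle=\int_{\mathcal E=1}d\epsilon_2\,d\epsilon_3\,\Phi. \label{log}
\end{equation}
The expansion has introduced even inverse powers of the individual $k_i$. Continuation in the dimension assigns them their Hadamard finite parts, with no further pole.

\emph{Integration over the shape of the triangle.} Put $\epsilon_2-\epsilon_3=t\cos\vartheta$. Then $u=4/\sin^2\vartheta$, the measure is $\frac12t\,dt\sin\vartheta\,d\vartheta$, and $x=1-t$. The triangle condition reads $|\lambda/t-N|\le\sin\vartheta$.

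The $t$ integrals are elementary. For the $\vartheta$ integrals, the finite parts of $\int_0^\pi d\vartheta/\cos^2\vartheta$ and of $\int_0^\pi d\vartheta/\sin^{2j}\vartheta$ with $j\ge1$ vanish. It follows that
\begin{equation}
\int_0^\pi\frac{\sin^{2-2j}\vartheta\,d\vartheta}{N^2-\sin^2\vartheta}=\frac{\pi N^{1-2j}}{\sqrt{N^2-1}}-\pi\delta_{j0}\qquad(j\ge0).
\end{equation}
This formula, its derivative in $N$ and its integral over $N=1/\sin\theta$ give, for any polynomial $h(u)$,
\begin{align}
\langle h\rangle&=\frac{\pi Y}{2M^2}\big[h(u_*)+2Y^2u_*h'(u_*)\big],&\langle hp\rangle&=\frac{4\pi Y}{NM}h(u_*),\nonumber\\
\langle hq\rangle&=4\pi\int_0^\Theta h\,d\theta,&\Big\langle\frac{hp}x\Big\rangle&=4\pi\int_\Theta^{\pi/2}h\,d\theta,\nonumber\\
\Big\langle\frac h{x^2}\Big\rangle&=-4\pi\int_\Theta^{\pi/2}\frac{h-h(0)}u\,d\theta-\pi Yh(0),&\Big\langle\frac hx\Big\rangle&=-\Big\langle\frac h{x^2}\Big\rangle-\frac{\pi YN}Mh(u_*).
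\end{align}
Here $u_*=4/N^2$, and $u=4\sin^2\theta$ inside the $\theta$ integrals.

Since $p^2=uq$, every term of Eq.~(\ref{Phi}) is of one of these six types. Collecting them gives
\begin{equation}
\langle\Phi\rangle=4\pi\int_0^\Theta h_1\,d\theta+4\pi\int_\Theta^{\pi/2}h_2\,d\theta+\pi Yh_3,
\end{equation}
where, with $Z_*=Z_0(u_*)=4(\lambda-1)^2/(\lambda N)$,
\begin{align}
h_1={}&4\beta^2u\,a^2-8\beta\big[2\kappa u^2-(6\kappa+f+2\ell)u+4\ell\big]ab+\big[15\kappa^2u^3-\kappa(84\kappa+16f+22\ell)u^2\nonumber\\
&+(96\kappa^2+40\kappa f+4f^2+104\kappa\ell+16f\ell)u-16\ell(4\kappa+f)\big]b^2,\\
h_2={}&\big[16\beta-4\nu+4\ell f+\ell(\nu-4\beta)u\big]a^2\nonumber\\
&+2\big[(\ell^2-\nu^2)u^2+(3\nu^2-\ell^2-4\nu f-6\ell)u+8\nu f+8\big]ab,\\
h_3={}&-16fa^2+32(1-f^2)ab+\bar\mu^2\Big[\frac{Z_*^2}{2M^2}-\frac{16(\lambda-1)Z_*}{NM}\Big]\nonumber\\
&+\frac{Z_*}{NM}\Big\{2b^2Z_*+16\bar\mu\Big[\beta a+\Big(4\kappa+f-\frac{4\ell}N\Big)b\Big]\Big\}\nonumber\\
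&-\frac{Z_*}M\Big\{\frac{Na^2Z_*}2+\bar\mu a\Big[\frac{8(\lambda-1)}N+\frac{4N^2}\lambda\Big]\Big\}.
\end{align}
For $j=1,2,3$ the integrals $\int_0^\Theta u^jd\theta$ are
\begin{equation}
2\Theta-\frac{2Y}{N^2},\qquad6\Theta-\frac{6Y}{N^2}-\frac{4Y}{N^4},\qquad20\Theta-\frac{20Y}{N^2}-\frac{40Y}{3N^4}-\frac{32Y}{3N^6},
\end{equation}
and the integrals up to $\pi/2$ are $\pi$, $3\pi$ and $10\pi$. Partial fractions in $N$ and $M$ then give
\begin{equation}
\frac{\lambda^2\langle\Phi\rangle}{8\pi}=C_2a^2+C_1ab+C_0b^2,
\end{equation}
with the $C_j$ of Eq.~(\ref{C}). Inserting this into Eq.~(\ref{log}) and adding the $\rho\rho\rho$ part gives Eq.~(\ref{e2}).

\section{Spin susceptibility and spin stiffness}\label{appC}

We use units with $\mu_\rho=1$, so that $\gamma=1/(\pi^2n)$. In the symmetric mixture the eigenvalues of $\mathbf W$ are $w_\rho=1/(1+s^2)$ and $w_\sigma=\zeta^2/(\lambda^2+s^2)$. Define
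\begin{equation}
\Delta=\lambda^2-\zeta^2+(1-\zeta^2)s^2,\qquad d_j=w_\rho^j-w_\sigma^j,\qquad I_j=\int_0^\infty\frac{d_j}\Delta\,ds.
\end{equation}
Since $\Delta=(1+s^2)(\lambda^2+s^2)d_1$, the integrands have no singularity.

\emph{The integrals $I_j$.} For $\zeta<1<\lambda$, substitute $x=s\sqrt{w_\alpha}$ in the two terms of $I_{1/2}$. This gives
\begin{equation}
I_{1/2}=\int_\zeta^1\frac{dx}{\lambda^2-\zeta^2-(\lambda^2-1)x^2},
\end{equation}
which is the first formula of Eq.~(\ref{I}). It extends to all $\lambda,\zeta>0$ by analyticity. Next, $[(\lambda^2-1)w_\alpha+1-\zeta^2]/\Delta$ equals $w_\rho$ for $\alpha=\rho$ and $w_\sigma/\zeta^2$ for $\alpha=\sigma$. Hence
\begin{equation}
(\lambda^2-1)I_{j+1}+(1-\zeta^2)I_j=\int_0^\infty\big(w_\rho^{j+1}-\zeta^{-2}w_\sigma^{j+1}\big)ds,
\end{equation}
which gives the other two formulas.

\emph{Susceptibility.} Let $\delta=n_-/n$. In the orthonormal basis $(\sqrt{n_1},\sqrt{n_2})/\sqrt n$, $(\sqrt{n_2},-\sqrt{n_1})/\sqrt n$, Eq.~(\ref{KG}) becomes
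\begin{equation}
\mathbf K=\begin{pmatrix}1&0\\0&\lambda\end{pmatrix},\qquad
\mathbf G=\begin{pmatrix}1+\mu_\sigma\delta^2&\mu_\sigma\delta\sqrt{1-\delta^2}\\ \mu_\sigma\delta\sqrt{1-\delta^2}&\mu_\sigma(1-\delta^2)\end{pmatrix}.
\end{equation}
By second-order perturbation theory for the eigenvalues, ${\rm Tr}\,\mathbf W^{5/2}$ changes by
\begin{equation}
\frac52\delta^2\Big[\mu_\sigma w_\rho^{5/2}-w_\sigma^{5/2}+\lambda\mu_\sigma^2\frac{d_{3/2}}\Delta\Big].
\end{equation}
We integrate this as in Eq.~(\ref{e1}) and add the mean-field energy $n\mu_\sigma\delta^2/2$. Equating the sum to $n^2\delta^2/2\chi_\sigma$ gives $F_\chi$.

\emph{Stiffness.} Impose a counterflow by $\psi_{1,2}\to e^{\pm i\bm Q\cdot\bm r}\psi_{1,2}$. The Hamiltonian density gains exactly
\begin{equation}
\bm Q\cdot n_-\nabla\theta+\big[n+2g_p(n^2-n_-^2)\big]\Big(\bm Q\cdot\nabla\phi+\frac{Q^2}2\Big),
\end{equation}
where $n$ and $n_-$ are the local densities. Its mean-field value is $n\lambda Q^2/2$. Two terms contribute at one loop.

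First, the $Q^2$ term shifts $\mu_\rho$ by $2zQ^2$ and $\mu_\sigma$ by $-2zQ^2$. By Eq.~(\ref{e1s}), this adds $16z(1-\zeta^3/\lambda^3)/3\pi^2$ to $D_\sigma$.

Second, the term linear in $\bm Q$ has the quadratic part $\bm Q\cdot(X_\sigma\nabla P_\rho+\beta X_\rho\nabla P_\sigma)$. It creates a $\rho\sigma$ pair of momenta $\pm\bm k$ with an amplitude of modulus $|\bm Q\cdot\bm k\,(r_\rho-\beta r_\sigma)|/(2\sqrt{r_\rho r_\sigma})$, where $r_\alpha=E_\alpha/\epsilon_\alpha$. At second order this adds $-J/6$ to $D_\sigma$, with
\begin{equation}
J=\int_{\bm k}\frac{k^2(r_\rho-\beta r_\sigma)^2}{r_\rho r_\sigma(E_\rho+E_\sigma)}
=2\int_{\bm k}\int\frac{d\omega}{2\pi}\,k^2\,\frac{(r_\rho^2+\beta^2r_\sigma^2)\epsilon_\rho\epsilon_\sigma-2\beta\omega^2}{(\omega^2+E_\rho^2)(\omega^2+E_\sigma^2)}.
\end{equation}
Setting $\omega=sk^2/2$, taking partial fractions in $k^2$ and using Eq.~(\ref{DR}), we get
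\begin{equation}
J=\frac8{\pi^2}\int_0^\infty\frac{ds}\Delta\Big[(\lambda+\lambda\beta^2-2\beta s^2)d_{5/2}-(\lambda+\beta^2\mu_\sigma)d_{3/2}\Big].
\end{equation}
The identity $(1+s^2)d_{5/2}=d_{3/2}+w_\sigma^{3/2}\Delta/(\lambda^2+s^2)$ turns this into $J=8\mathcal T/\pi^2$, with $\mathcal T$ as in Eq.~(\ref{T}). The two contributions together give $F_D$.

\section{Beliaev damping rates}\label{appD}

Eliminate $\mu_\rho$ and $\mu_\sigma$ from Eq.~(\ref{V}) with $2\mu_\alpha=\epsilon_\alpha(r_\alpha^2-1)$, and use $\sum\bm k_i=0$. This gives the identity
\begin{align}
\mathcal V={}&\beta r_2r_3\,\bm k_2\cdot\bm k_3+r_1\bm k_1\cdot(r_2\bm k_2+r_3\bm k_3)-\tfrac12(\beta k_1^2+k_2^2+k_3^2)\nonumber\\
&-(\omega_1+\omega_2+\omega_3)(r_1r_2r_3-r_1-r_2-r_3).
\end{align}
The second line vanishes in a real decay. At small momenta, $r_1\bm k_1\to2c_\rho\bm e_1$ and $r_{2,3}\bm k_{2,3}\to2c_\sigma\bm e_{2,3}/\lambda$, where the $\bm e_i$ are the directions of propagation. The squared matrix element becomes $c_\rho k_1k_2k_3B^2/8n$, with
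\begin{equation}
B=\eta\zeta\,\bm e_2\cdot\bm e_3+\bm e_1\cdot(\bm e_2+\bm e_3).
\end{equation}
Let $c=\bm e_2\cdot\bm e_3$. In both mixed channels, energy and momentum conservation give $\bm e_1\cdot(\bm e_2+\bm e_3)=(1+c)/\zeta$, so that $B=[1+(H+1)c]/\zeta$.

For a decay $k\to(p,q)$ we have $d^3p=2\pi pq\,dp\,dq/k$. The half-width, which is half the golden-rule rate, is therefore
\begin{equation}
\Gamma=\frac{s_fc_\rho}{32\pi n}\int dp\,dq\,(pqB)^2\,\delta(E_{\rm initial}-E_{\rm final}),
\end{equation}
where $s_f=1/2$ for identical products and $s_f=1$ otherwise.

\emph{The decay $\rho\to\sigma\sigma$.} Energy conservation gives $p+q=k/\zeta$, so the channel is closed for $\zeta>1$. For $\zeta<1$, put $p-q=kt$ with $|t|\le1$. Then $pq=k^2(1-\zeta^2t^2)/4\zeta^2$ and $1+c=2\zeta^2(1-t^2)/(1-\zeta^2t^2)$, and
\begin{equation}
\Gamma_{\rho\to\sigma\sigma}=\frac{k^5}{2048\pi n\zeta^3}\int_{-1}^1dt\,\big[2-\eta+2H-(2+H)t^2\big]^2=A_\rho\Gamma_B.
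\end{equation}

\emph{The decay $\sigma\to\sigma\rho$.} Let the final spin phonon have momentum $p=k(1-x)$. Energy conservation gives $q=\zeta kx$, and the triangle inequalities require $\zeta\ge1$ and $0\le x\le x_0$. Since $1-c=(\zeta^2-1)x^2/[2(1-x)]$,
\begin{equation}
\Gamma_{\sigma\to\sigma\rho}=\frac{k^5}{32\pi n}\int_0^{x_0}dx\,x^2\Big[(H+2)(1-x)-\tfrac12(H+1)(\zeta^2-1)x^2\Big]^2=A_\sigma\Gamma_B.
\end{equation}

\emph{The threshold for $\zeta<1$.} The energy $E_\sigma$ is a convex function of $\bm k$, so $E_\sigma(\bm k)-E_\sigma(\bm k-\bm q)\le E_\sigma'(k)\,q$. On the other hand, $E_\rho(q)>c_\rho q$ for $q>0$. Emission is therefore impossible while $E_\sigma'(k)\le c_\rho$. This condition reads $2\lambda(\epsilon_\sigma+\mu_\sigma)^2\le\mu_\rho(\epsilon_\sigma+2\mu_\sigma)$, and solving it gives Eq.~(\ref{kc}).

\begin{thebibliography}{99}
\bibitem{RC} L. Radzihovsky and S. Choi, \emph{$p$-wave resonant Bose gas: A finite-momentum spinor superfluid}, arXiv:0904.3738.
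\bibitem{Chung} M.-C. Chung and A. B. Bhattacherjee, Phys. Rev. Lett. \textbf{101}, 070402 (2008).
\bibitem{LHY} T. D. Lee, K. Huang, and C. N. Yang, Phys. Rev. \textbf{106}, 1135 (1957).
\bibitem{Petrov} D. M. Larsen, Ann. Phys. (N.Y.) \textbf{24}, 89 (1963); D. S. Petrov, Phys. Rev. Lett. \textbf{115}, 155302 (2015); F. Minardi \emph{et al.}, arXiv:1908.00804.
\bibitem{Wu} T. T. Wu, Phys. Rev. \textbf{115}, 1390 (1959); N. M. Hugenholtz and D. Pines, Phys. Rev. \textbf{116}, 489 (1959); K. Sawada, Phys. Rev. \textbf{116}, 1344 (1959).
\bibitem{BN} E. Braaten and A. Nieto, Eur. Phys. J. B \textbf{11}, 143 (1999).
\bibitem{Chen} R.-Y. Chen, Z. Liang, and Gao Xianlong, \emph{Universal quantum corrections of two-body correlation in a weakly interspecies interacting binary Bose mixture}, arXiv:2608.17473.
\bibitem{AB} A. F. Andreev and E. P. Bashkin, Sov. Phys. JETP \textbf{42}, 164 (1975).
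\bibitem{Fil} D. V. Fil and S. I. Shevchenko, Phys. Rev. A \textbf{72}, 013616 (2005); D. Romito, C. Lobo, and A. Recati, arXiv:2002.03955; see also O. I. Utesov \emph{et al.}, arXiv:1712.00039.
\bibitem{Nespolo} J. Nespolo, G. E. Astrakharchik, and A. Recati, New J. Phys. \textbf{19}, 125005 (2017).
\bibitem{Beliaev} S. T. Beliaev, Sov. Phys. JETP \textbf{7}, 299 (1958).
\bibitem{RP} A. Recati and F. Piazza, \emph{Breaking of Goldstone modes in two component Bose-Einstein condensate}, arXiv:1609.01954.
\bibitem{YL} X. Ye and Z. Liang, \emph{Probing $p$-wave effects in spin-density separation of Bose mixtures with the dynamic structure factor}, arXiv:2503.01135.
\bibitem{YZZL} X. Ye, Y. Zhang, Z. Zhou, and Z. Liang, \emph{Transdimensional quantum droplets in an optically trapped Bose mixture}, arXiv:2609.11047.
\end{thebibliography}
\end{document}
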